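\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{\bf A Short Proof that Categorical Bundling Is Robustly Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Che and Zhong (2025) show that a seller who knows only the means of a buyer's values, and the dispersion of his total value for each category of goods, maximizes her worst-case revenue by selling each category as a separate bundle. We give a short proof that solves for neither the prices nor the worst-case distribution. A minimax theorem supplies the prices. A one-dimensional coupling and a telescoping sum of incentive constraints show that no mechanism guarantees more. The same proof yields their theorem on general ambiguity sets and Carroll's separation theorem for the additive monopoly problem.
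\end{abstract}

\section{Introduction}

Why should a seller who knows little about her buyer bundle similar goods and price the bundles separately? \citet{cz} give a precise answer. Suppose the goods are partitioned into categories, and the seller's information concerns only the mean value of each good and the dispersion of each category's total value. Their main theorem, Theorem 1 of that paper, says that her best revenue guarantee is attained by selling each category as a bundle at a random price.

Their proof constructs a saddle point. For each category it fits a truncated Pareto distribution to two nonlinear equations, and shows that the solution exists, is unique and varies continuously. It then proposes a price density and checks both best responses. To rule out deviations by nature to other moments, it differentiates the solution using the implicit function theorem.

This paper proves the theorem without these computations. Let $\rho$ be the infimum, over the distributions the seller considers possible, of the sum of the categories' monopoly revenues. The minimax theorem gives random bundle prices that guarantee $\rho$. Two short lemmas show that no mechanism guarantees more. First, any distribution of a single value can be generated by a Markov chain that starts near the monopoly revenue in expectation, grows in expectation by a factor of at most $1/\delta$ per period, and is stopped with probability $1-\delta$ each period. Second, when all values grow this slowly and are stopped at the same time, no mechanism earns more than their expected initial sum.

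The first lemma rests on one pointwise inequality, and the second on one incentive constraint. The proof imports two textbook results, neither of them about mechanisms: the minimax theorem and the coupling characterization of second-order stochastic dominance. It takes no derivatives and needs no separate treatment of degenerate moments. It also dispenses with the smoothness, convexity and growth conditions on the dispersion measures, and with compactness of the set of moments.

The paper draws on two lines of work. The first concerns unknown correlation. \citet{carroll} proves that separate screening is robustly optimal when only the marginals are known. The idea of letting the components evolve independently until a common random reset is his. He obtains the transition rates from the dual multipliers of finite-type problems, and reaches general type spaces by approximation. Here the chain comes directly from stochastic dominance, for any marginal with finite mean, and neither multipliers nor discretization are needed. \citet{gl} use linear programming duality to extend Carroll's result to a buyer with a budget, and \citet{zz} generalize it in another direction.

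The second line concerns limited knowledge of the marginals themselves. \citet{carrasco} solve the one-good problem under moment conditions, and truncated Pareto distributions are central to \citet{rs} and \citet{dr}. Closest to our argument is the proof of Theorem 4 in \citet{cz}, on general ambiguity sets. From it we borrow the plan of combining a minimax step with a bound for fixed category marginals, and the device of splitting a category's value in proportion to the item means. That proof cites Carroll's theorem for the bound, needs a further approximation argument for the minimax step, and concludes only that two suprema are equal. Ours proves the bound directly and shows that the optimum is attained.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:main} states the theorem, illustrates the argument, and recovers the explicit saddle point. Section~\ref{sec:general} treats general ambiguity sets, and Section~\ref{sec:end} concludes. The entire proof of the main theorem is in Appendix~\ref{app:main}.

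\section{Model}\label{sec:model}

The model is that of \citet{cz}. There are goods $N=\{1,\dots,n\}$ and one buyer, whose additive values $\bm v\in\R_+^n$ are private. A partition $\K$ of $N$ divides the goods into categories, and $K(i)$ is the category of good $i$. Write $v_K:=\sum_{i\in K}v_i$.

\paragraph{Moment conditions:} Fix Borel functions $\phi_K:\R_+\to\R_+$ and a convex set $\Omega\subset\R_+^{n+|\K|}$. The ambiguity set is
\[
\F:=\Big\{F\in\Delta(\R_+^n):\ \big((\E_F[v_i])_{i\in N},\,(\E_F[\phi_K(v_K)])_{K\in\K}\big)\in\Omega\Big\}.
\]
We take $\F$ to be nonempty, since otherwise there is nothing to prove. Che and Zhong also assume that $\Omega$ is compact and that each $\phi_K$ is twice differentiable with $\phi_K''\ge\varepsilon>0$. We use these assumptions only in Proposition~\ref{prop:saddle}.

\begin{example}\label{ex}
Let $\K=\{\{1\},\{2,3\}\}$. The seller knows that the item means are $3/2$, $1$ and $1/2$, and that each category total has second moment $5/2$. One member of $\F$ makes the two totals independent and uniform on $\{1,2\}$, with $v_2=2v_3$.
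\end{example}

\paragraph{Feasible mechanisms:} A mechanism $M=(q,t)$ consists of Borel maps $q:\R_+^n\to[0,1]^n$ and $t:\R_+^n\to\R_+$. It belongs to the feasible set $\M$ if, for all $\bm v$ and $\bm v'$,
\begin{align}
\bm v'\cdot q(\bm v')-t(\bm v')&\ge \bm v'\cdot q(\bm v)-t(\bm v),\tag{IC}\\
\bm v\cdot q(\bm v)-t(\bm v)&\ge0.\tag{IR}
\end{align}

\paragraph{$\K$-bundled sales:} A $\K$-bundled sales mechanism runs a separate feasible one-good mechanism for each bundle $K\in\K$. We need only the following ones. Let $G=(G_K)_{K\in\K}$ be lotteries over prices in $[0,\infty]$, where the price $\infty$ withholds the bundle. Define $M_G$ by
\[
q_i(\bm v)=G_{K(i)}\big([0,v_{K(i)}]\big),\qquad t(\bm v)=\sum_{K\in\K}\int_{[0,v_K]}p\,G_K(\d p).
\]
This mechanism is feasible because it is an average of posted-price mechanisms.

\paragraph{Robustness solution concept:} Let $R(M,F):=\E_F[t(\bm v)]$. A mechanism is \emph{robustly optimal} if its guarantee $\inf_{F\in\F}R(M,F)$ equals
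\[
R^*:=\sup_{M\in\M}\inf_{F\in\F}R(M,F).
\]

\section{Robust Optimality of $\K$-bundled Sales}\label{sec:main}

Define the monopoly revenue of category $K$, and the infimum of the sum of these revenues, by
\[
r_K(F):=\sup_{p\ge0}\,p\,\P_F\{v_K\ge p\},\qquad \rho:=\inf_{F\in\F}\sum_{K\in\K}r_K(F).
\]

\begin{theorem}[Che and Zhong]\label{thm:main}
Some $\K$-bundled sales mechanism $M^*=M_{G^*}$ is robustly optimal. Its guarantee is $R^*=\rho$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The proof has one construction for the seller and one for nature.

\paragraph{Mechanism $M^*$:} If the seller could see $F$ before pricing the bundles, she would earn $\sum_K r_K(F)\ge\rho$. Since $\F$ is convex, the minimax theorem lets her secure $\rho$ without seeing $F$, by randomizing the prices.

\paragraph{Construction of $F_\delta$:} Against a given $F$, other mechanisms may earn more than $\sum_K r_K(F)$. In Example~\ref{ex}, each category has monopoly revenue $1$, but the grand bundle at price $3$ earns $9/4$. Nature can remove this gain without changing any moment.

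Fix $\delta\in(1/2,1)$. Let each category total start at $1$, jump to $2$ with probability $(1-\delta)/\delta$ in each period, and then stay there. Its expected value grows by a factor of at most $1/\delta$ per period. Run the two chains independently, and stop both at a date $J$ with $\P\{J=j\}=(1-\delta)\delta^j$ for $j\ge0$. Each stopped total equals $1$ with probability $(1-\delta)\sum_j(2\delta-1)^j=1/2$, so the marginals are unchanged. The common stopping date, however, correlates them.

To see why this limits revenue, consider the buyer's loss relative to receiving all goods for free. He can always keep the previous period's report. As a result, his expected discounted loss falls in each period by at least $1-\delta$ times his expected discounted payment. The loss is never negative and starts at no more than his initial total value, which is $2$. Hence no mechanism earns more than $2$. Lemma~\ref{lem:chain} builds such a chain for an arbitrary marginal, and Lemma~\ref{lem:revenue} is this accounting.

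\subsection{Implications of Theorem~\ref{thm:main}}

The finest partition gives the robust optimality of separate sales, and the coarsest gives that of pure bundling.

The original proof also provides formulas for the prices and the worst case. Theorem~\ref{thm:main} does not need them, but they can be recovered in the nondegenerate case that Che and Zhong's construction covers. Let $X$ satisfy $\P\{X\ge x\}=1/x$ for $x\ge1$, and write $m_K:=\sum_{i\in K}m_i$.

\begin{proposition}\label{prop:saddle}
Suppose $\Omega$ is compact, each $\phi_K$ is twice differentiable with $\phi_K''\ge\varepsilon>0$, and every $(\bm m,\bm s)\in\Omega$ satisfies $m_K>0$ and $s_K>\phi_K(m_K)$ for all $K$. Then there are $(\bm m,\bm s)\in\Omega$ and $0<\alpha_K<\beta_K$ such that the law $F^*$ of
\begin{equation}\label{eq:Fstar}
v_i=\frac{m_i}{m_K}\min\{\alpha_KX,\beta_K\},\qquad i\in K\in\K,
\end{equation}
lies in $\F$ and forms a saddle point with $M^*$, of value $\sum_K\alpha_K$. Each $G_K^*$ has a density on $[\alpha_K,\beta_K]$ proportional to $(\phi_K'(\beta_K)-\phi_K'(p))/p$, and no mass elsewhere.
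\end{proposition}
\begin{proof}
See Appendix~\ref{app:saddle}.
\end{proof}

\section{General Distributional Ambiguity}\label{sec:general}

The proof of Theorem~\ref{thm:main} uses only two properties of the ambiguity set:
\begin{enumerate}
\item[(a)] $\F$ is nonempty and convex, and each of its members has finite means.
\item[(b)] If $F\in\F$, and $F'$ gives each $v_i$ the same mean and each $v_K$ the same distribution as $F$ does, then $F'\in\F$.
\end{enumerate}
It therefore establishes the following result as well.

\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:main} hold for every $\F\subset\Delta(\R_+^n)$ satisfying (a) and (b).
\end{theorem}

The regular $\K$-Knightian sets with mean restrictions in Theorem 4 of \citet{cz} satisfy (a) and (b). Theorem~\ref{thm:general} thus contains that result, removes its closedness and tightness assumptions, and adds attainment.

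If $\K$ is the finest partition and $\F$ consists of all couplings of given marginals with finite means, then $R^*$ is the sum of the one-good monopoly revenues. This is the theorem of \citet{carroll} for the additive monopoly problem. His theorem also covers general separable screening problems, which we do not treat.

\section{Concluding Remarks}\label{sec:end}

The robust optimality of categorical bundling does not depend on the form of the moment conditions. Convexity of the ambiguity set lets the seller secure the sum of the monopoly revenues by randomizing. Freedom over the joint distribution lets nature hold her to that sum. Pareto distributions enter only when one wants the optimal prices in closed form.

Our revenue bound uses the fact that a single buyer can always repeat an earlier report and receive the same outcome. We do not know whether it has a useful counterpart with several buyers.

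\appendix
\numberwithin{lemma}{section}

\section{Appendix: Proofs}

We use two classical results.

\begin{fact}[\citealp{kneser}; \citealp{fan}]\label{fact:minimax}
Let $A$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $B$ be a nonempty convex subset of a vector space. If $f:A\times B\to\R$ is affine in each argument and upper semicontinuous in the first, then $\max_A\inf_Bf=\inf_B\max_Af$.
\end{fact}

\begin{fact}[\citealp{strassen}; see \citealp{ss}, Section 4.A]\label{fact:coupling}
Let $Y$ and $Z$ be nonnegative integrable random variables with $\E\min\{Y,c\}\le\E\min\{Z,c\}$ for all $c\ge0$. Then there is a Markov kernel $Q$ on $\R_+$ that carries the law of $Z$ to the law of $Y$ and satisfies $\int y\,Q(z,\d y)\le z$ for every $z$.\footnote{The usual statement gives a coupling with $\E[Y\mid Z]\le Z$ almost surely. Take $Q$ to be the conditional law, and let it put all mass at $0$ on the exceptional null set.}
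\end{fact}

Throughout, given $\delta\in(0,1)$, the date $J$ is independent of all other random variables and satisfies $\P\{J=j\}=(1-\delta)\delta^j$ for $j=0,1,\dots$

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The set $\F$ has properties (a) and (b) of Section~\ref{sec:general}, because $\Omega$ is convex and the moments are linear in $F$ and depend only on the item means and the laws of the $v_K$.

\paragraph{Construction of $M^*$.} For $F\in\F$,
\[
R(M_G,F)=\sum_{K\in\K}\int_{[0,\infty]}p\,\P_F\{v_K\ge p\}\,G_K(\d p),
\]
where the integrand is $0$ at $p=\infty$. The integrand is at most $\E_F[v_K\mathbf 1_{\{v_K\ge p\}}]$, so it is bounded and vanishes as $p\to\infty$. It is therefore upper semicontinuous on all of $[0,\infty]$. Hence $R(M_G,F)$ is upper semicontinuous in $G$ on the weakly compact convex set $\Delta([0,\infty])^{\K}$. It is affine in $G$ and in $F$, and its maximum over $G$ is $\sum_Kr_K(F)$. Fact~\ref{fact:minimax} gives $G^*$ such that $M^*:=M_{G^*}$ satisfies
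\begin{equation}\label{eq:lower}
\inf_{F\in\F}R(M^*,F)=\rho.
\end{equation}

\paragraph{Construction of $F_\delta$.} Fix $F\in\F$ and $\delta\in(0,1)$. For each $K$, let $(X_j^K)_{j\ge0}$ be the chain that Lemma~\ref{lem:chain} below provides for the law of $v_K$ under $F$. Run these chains independently. Choose shares $\gamma_i\ge0$ that sum to one in each category and satisfy $\E_F[v_i]=\gamma_i\E_F[v_{K(i)}]$. Set
\[
\bm V_j:=\big(\gamma_iX_j^{K(i)}\big)_{i\in N},
\]
and let $F_\delta$ be the law of $\bm V_J$. Each category total has the same law under $F_\delta$ as under $F$, and each good has the same mean. So $F_\delta\in\F$ by (b).

\paragraph{Verification of optimality.} By independence of the chains, $\delta\,\E[\bm V_{j+1}\mid\bm V_j]\le\bm V_j$ coordinatewise. Lemma~\ref{lem:revenue} below gives, for every $M\in\M$,
\[
R(M,F_\delta)\le\sum_{K\in\K}\E[X_0^K]\le\frac1\delta\sum_{K\in\K}r_K(F).
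\]
Letting $\delta\to1$ and taking the infimum over $F$ gives $R^*\le\rho$. By \eqref{eq:lower}, $M^*$ attains this bound. \qed

\begin{lemma}\label{lem:chain}
Let $Y\ge0$ be integrable with law $H$, let $r:=\sup_{p\ge0}p\,\P\{Y\ge p\}$, and let $\delta\in(0,1)$. There is a Markov chain $(X_j)_{j\ge0}$ on $\R_+$ such that
\[
\E[X_0]\le r/\delta,\qquad \delta\,\E[X_{j+1}\mid X_j]\le X_j,\qquad X_J\sim H.
\]
\end{lemma}
\begin{proof}
Let $Z$ be drawn from $H$ with probability $\delta$, and equal $r$ otherwise. For $c\ge0$, checking the cases $Y<c$ and $Y\ge c$ shows that
\[
\min\{\delta Y,c\}\le\delta\min\{Y,c\}+(1-\delta)\,c\,\mathbf 1_{\{Y\ge c\}}.
\]
Since $c\,\P\{Y\ge c\}\le\min\{r,c\}$, taking expectations gives $\E\min\{\delta Y,c\}\le\E\min\{Z,c\}$. Apply Fact~\ref{fact:coupling} to $\delta Y$ and $Z$, and divide the output of the kernel by $\delta$. This gives a kernel $P$ with $\int y\,P(z,\d y)\le z/\delta$ that carries the law of $Z$ to $H$, that is,
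\[
H=(1-\delta)P(r,\cdot)+\delta HP.
\]
Let the chain have initial law $P(r,\cdot)$ and transition kernel $P$. The first two claims are immediate. Substituting the last display into itself gives
\[
H=(1-\delta)\sum_{j<L}\delta^j\,\mathrm{Law}(X_j)+\delta^LHP^L,
\]
and letting $L\to\infty$ proves the third.
\end{proof}

\begin{lemma}\label{lem:revenue}
Let $(\bm V_j)_{j\ge0}$ be integrable random vectors in $\R_+^n$ with $\delta\,\E[\bm V_{j+1}\mid\bm V_j]\le\bm V_j$. Then every $(q,t)\in\M$ satisfies $\E[t(\bm V_J)]\le\E[\bm 1\cdot\bm V_0]$, where $\bm 1=(1,\dots,1)$.
\end{lemma}
\begin{proof}
Define the buyer's loss $w(\bm v):=\bm v\cdot(\bm 1-q(\bm v))+t(\bm v)$. It is nonnegative, and (IR) says that $w(\bm v)\le\bm 1\cdot\bm v$. By (IC),
\[
w(\bm V_{j+1})\le\bm V_{j+1}\cdot(\bm 1-q(\bm V_j))+t(\bm V_j).
\]
Multiply by $\delta$, condition on $\bm V_j$, and use $\bm 1-q\ge0$ to obtain
\[
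\delta\,\E[w(\bm V_{j+1})]\le\E\big[\bm V_j\cdot(\bm 1-q(\bm V_j))+\delta t(\bm V_j)\big]=\E[w(\bm V_j)]-(1-\delta)\,\E[t(\bm V_j)].
\]
Multiplying by $\delta^j$ and summing over $j<L$ gives
\[
(1-\delta)\sum_{j<L}\delta^j\,\E[t(\bm V_j)]\le\E[w(\bm V_0)]-\delta^L\,\E[w(\bm V_L)]\le\E[\bm 1\cdot\bm V_0].
\]
The left side tends to $\E[t(\bm V_J)]$ as $L\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:saddle}}\label{app:saddle}

Nothing in this subsection is used in the proof of Theorem~\ref{thm:main}.

\paragraph{Construction of $F^*$.} We use the same family as \citet{cz}. For $0<a\le m$, let $b:=ae^{m/a-1}$ and $Y(a,m):=\min\{aX,b\}$. This variable has mean $m$. Against it, the prices in $[a,b]$ earn $a$ and all other prices earn less.

The function $S_K(a,m):=\E[\phi_K(Y(a,m))]$ is continuous, and $S_K(m,m)=\phi_K(m)$. Since $\phi_K$ grows at least quadratically, $S_K(a,m)\ge a\phi_K(b)/b\to\infty$ as $a\to0$, uniformly for $m$ bounded away from zero. So whenever $m>0$ and $s>\phi_K(m)$, some $a<m$ solves $S_K(a,m)=s$. It also follows that the set
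\[
\big\{(\bm m,\bm s,\bm a):\ (\bm m,\bm s)\in\Omega,\ 0<a_K\le m_K,\ S_K(a_K,m_K)=s_K\text{ for all }K\big\}
\]
is nonempty and compact. Choose a point $(\bm m,\bm s,\bm\alpha)$ in it that minimizes $\sum_Ka_K$, and let $\beta_K$ be the corresponding values of $b$. Then $\alpha_K<m_K<\beta_K$, and \eqref{eq:Fstar} defines some $F^*\in\F$.

\paragraph{Verification of saddle point.} We first compare tails, in the manner of \citet{rs}. Take $F\in\F$ and $K\in\K$. Put $m:=\E_F[v_K]$ and $r:=r_K(F)\in(0,m]$, and let $b$ be the largest value of $Y(r,m)$. The function
\[
D(y):=\P_F\{v_K>y\}-\P\{Y(r,m)>y\}
\]
integrates to zero. It is nonpositive below $b$, where its second term is $\min\{1,r/y\}$, and nonnegative above $b$. Hence
\[
\E_F[\phi_K(v_K)]-S_K(r,m)=\int_0^\infty\big(\phi_K'(y)-\phi_K'(b)\big)D(y)\,\d y\ge0.
\]
So some $a\le r$ solves $S_K(a,m)=\E_F[\phi_K(v_K)]$. By the choice of $\bm\alpha$, it follows that $\sum_K\alpha_K\le\rho$.

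Next fix $\delta\in(0,1)$, and let $U$ have the law of $X$ conditional on $X<1/\delta$. Then $U/\delta^J$ has the law of $X$. Let $\bm V_j$ be the vector \eqref{eq:Fstar} with $U/\delta^j$ in place of $X$. Then $\delta\bm V_{j+1}\le\bm V_j$ and $\bm V_J\sim F^*$, so Lemma~\ref{lem:revenue} gives $R(M,F^*)\le\sum_K\alpha_K/\delta$. Letting $\delta\to1$ and using \eqref{eq:lower},
\[
R(M,F^*)\le\sum_K\alpha_K\le\rho\le R(M^*,F)\qquad\text{for all }M\in\M,\ F\in\F.
\]
Thus $(M^*,F^*)$ is a saddle point of value $\sum_K\alpha_K$.

\paragraph{The price density.} Fix $K$, and let $T(x):=\int_{[0,x]}p\,G_K^*(\d p)$ and $Y^*:=Y(\alpha_K,m_K)$. Since $M^*$ earns $\sum_K\alpha_K$ against $F^*$, the lottery $G_K^*$ is concentrated on $[\alpha_K,\beta_K]$.

Let $W(m,s)$ be the infimum of $\E[T(Y)]$ over $Y\ge0$ with $\E[Y]=m$ and $\E[\phi_K(Y)]=s$. Then $W(m_K,s_K)=\E[T(Y^*)]$. Otherwise nature could lower the revenue of $M^*$ by replacing $Y^*$ with another total having the same moments, split in the same shares.

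The function $W$ is convex, and it is finite on the open set $\{m>0,\ s>\phi_K(m)\}$. So it has a supporting affine function $c_0+c_1m-\lambda s$ at $(m_K,s_K)$. Put $h(x):=c_0+c_1x-\lambda\phi_K(x)$. Taking $Y$ constant shows that $h\le T$ on $\R_+$, while $\E[h(Y^*)]=\E[T(Y^*)]$. Now $Y^*$ has a positive density on $(\alpha_K,\beta_K)$ and an atom at $\beta_K$, and $T$ is right-continuous. Hence $T=h$ on $[\alpha_K,\beta_K]$.

Below $\alpha_K$ we have $h\le T=0$. By continuity $T(\alpha_K)=h(\alpha_K)\le0$, so $G_K^*$ has no atom at $\alpha_K$. Also $h\le T\le T(\beta_K)=h(\beta_K)$ everywhere, so $h'(\beta_K)=0$. On $[\alpha_K,\beta_K]$ we conclude that
\[
p\,G_K^*(\d p)=h'(p)\,\d p=\lambda\big(\phi_K'(\beta_K)-\phi_K'(p)\big)\,\d p,
\]
which is the stated density. \qed

\end{document}
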